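\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{claim}[lemma]{Claim}

\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Homeo}{{\rm Homeo}}
\newcommand{\Hbar}{\overline{\rm Ham}}
\newcommand{\id}{{\rm id}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\mesh}{\operatorname{mesh}}
\newcommand{\hub}{\operatorname{hub}}
\newcommand{\A}{{\cal A}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{On the realization of measure preserving transformations by
Hamiltonian homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We show that on every closed connected symplectic manifold,
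every aperiodic transformation of a standard probability space is
isomorphic to a Hamiltonian homeomorphism acting on the Liouville
measure. No assumption is made on ergodicity or entropy. The
homeomorphism is generated by a continuous Hamiltonian, and it can be
found arbitrarily close to any given Hamiltonian diffeomorphism, in the
uniform sense and in Hofer's sense at once. This solves the symplectic
version of the realization problem of Lind and Thouvenot, and it gives
symplectic versions of the genericity theorems of Oxtoby--Ulam,
Katok--Stepin and Alpern. The proof turns Katok's approximation in
measure into a uniform approximation, by a convexity argument which
recodes a small fraction of each orbit.
\end{abstract}

\section{Introduction and Results}

Throughout, $(M,\omega)$ is a closed connected symplectic manifold with
$\dim M=2n\geq 2$, and $\mu$ is its Liouville measure, scaled to have
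total mass one. We fix a Riemannian distance $d$ with $\diam M\leq 1$.
Write $\Aut(M)$ for the group of $\mu$-preserving bijections of $M$,
taken modulo null sets. The right-invariant metric
$$\rho(S,R)=\int_M d(Sx,Rx)\,d\mu$$
defines the topology of convergence in measure. It makes $\Aut(M)$ a
topological group, which is complete with respect to
$\rho(S,R)+\rho(S^{-1},R^{-1})$ (see~\cite{AP2},~\cite{H}). Two
transformations are \emph{isomorphic} if they are conjugate in this
group, and a transformation is \emph{aperiodic} if its periodic points
form a null set. All non-atomic standard probability spaces are
isomorphic, so $\Aut(M)$ contains a copy of every automorphism of such a
space.

\noindent The group $\Homeo(M,\mu)$ of measure preserving homeomorphisms
carries the complete metric
$$\bar d(f,g)=\max\Bigl\{\sup_x d(fx,gx),\ \sup_x d(f^{-1}x,g^{-1}x)\Bigr\}.$$
We denote by $\Hbar(M,\omega)$ the closure in this metric of the group of
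Hamiltonian diffeomorphisms. Following Oh and M\"uller~\cite{OM}, we call
$\psi$ a \emph{hameomorphism} if there are smooth Hamiltonians $G_j$,
converging uniformly on $[0,1]\times M$ to a function $G$, whose flows
converge in $\bar d$, uniformly in time, to a path ending at $\psi$. If
one can take $\|G\|_\infty<\eps$, we say that $\psi$ has \emph{energy}
less than $\eps$. Hameomorphisms form a subgroup of $\Hbar(M,\omega)$,
which is a proper subgroup already for the disc~\cite{CHS}.

\noindent The problem of deciding which abstract measure preserving
systems occur in mechanics goes back to von Neumann~\cite{N}. For
diffeomorphisms, finite entropy is a necessary condition~\cite{Ku}. For
homeomorphisms, Lind and Thouvenot~\cite{LT} realized every ergodic
system of finite entropy on the two-torus with Lebesgue measure, and
asked about the remaining systems. Further realizations were obtained by
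B\'eguin, Crovisier and Le Roux~\cite{BCL}. Chandgotia and
Meyerovitch~\cite{CM} removed the restriction on entropy, and showed that
a generic homeomorphism of a compact manifold of dimension at least two
has invariant measures modelling all ergodic systems. In this approach
one first finds an invariant measure, and then turns it into the volume
by the homeomorphic measures theorem of Oxtoby and Ulam~\cite{OU}. In
dimension four and higher, such a change of variables has no reason to
respect a symplectic structure.

\noindent On the symplectic side, the conjugation method of Anosov and
Katok~\cite{AK} produces ergodic examples in the presence of circle or
torus actions (see~\cite{K},~\cite{P},~\cite{LS}), but it does not
realize an arbitrarily prescribed system. Hamiltonian homeomorphisms are
known to be more flexible than diffeomorphisms~\cite{BHS}. Still, they
obey Gromov's non-squeezing theorem, and so they form a very small part
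of $\Homeo(M,\mu)$ when $n\geq2$. This leads to the symplectic version of
the problem of Lind and Thouvenot, which to our knowledge has remained
open.

\noindent {\bf Question:} Which measure preserving transformations are
isomorphic to Hamiltonian homeomorphisms of $(M,\omega)$, with the
Liouville measure as the invariant measure?

\noindent For aperiodic transformations we give a complete answer.

\begin{theorem}\label{realization}
Every aperiodic $T\in\Aut(M)$ is isomorphic to a hameomorphism of
$(M,\omega)$.
\end{theorem}

\begin{theorem}\label{density}
Let $T\in\Aut(M)$ be aperiodic, let $f\in\Homeo(M,\mu)$, and let
$\eps>0$. There is a hameomorphism $\psi$ of energy less than $\eps$ such
that $\bar d(\psi f,f)<\eps$ and $\psi f$ is isomorphic to $T$.
\end{theorem}

\noindent Theorem~\ref{realization} is the case $f=\id$ of
Theorem~\ref{density}. It can be sharpened in a second direction, in
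which one controls the isomorphism.

\begin{theorem}\label{small-conjugacy}
Let $T\in\Aut(M)$ be aperiodic and let $\eps>0$. There is
$\Sigma\in\Aut(M)$ with $\rho(\Sigma,\id)<\eps$ such that
$\Sigma T\Sigma^{-1}$ agrees almost everywhere with a hameomorphism of
energy less than $\eps$.
\end{theorem}

\noindent A generic element of $\Homeo(M,\mu)$ is ergodic by~\cite{OU},
and weakly mixing by~\cite{KS}. Alpern~\cite{A} transferred all the
generic $G_\delta$ properties of abstract ergodic theory to that group.
Theorem~\ref{density} does the same for the Hamiltonian group.

\begin{corollary}\label{generic}
Let ${\cal P}\subset\Aut(M)$ be a dense $G_\delta$ set which is invariant
under conjugation. Then the elements of $\Hbar(M,\omega)$ which belong to
${\cal P}$ form a dense $G_\delta$ subset of $\Hbar(M,\omega)$. In
particular, a generic element of $\Hbar(M,\omega)$ is weakly mixing.
\end{corollary}

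\noindent These results concern homeomorphisms only. We make no claim
about the smooth realization problem.

\noindent {\bf Structure of the paper:}

\noindent Section 2 explains the construction and states its
ingredients. Section 3 carries out the inductive step and the passage to
the limit, and Section 4 deduces the results above. Three lemmas are
proved in Section 5. Section 6 discusses the sharpness of the hypotheses
and a consequence for conjugacy invariants.

\section{Outline of the Proofs}

\noindent Equalities between measurable sets or maps are understood
modulo null sets. We call a Hamiltonian flow $g_t$, $t\in[0,1]$,
\emph{$\delta$-cheap} if it is generated by a smooth Hamiltonian $H$
which vanishes for $t$ near $0$ and $1$ and satisfies
$\|H\|_\infty<\delta$. Running two $\delta$-cheap flows one after the
other, at double speed, gives a $2\delta$-cheap flow.

\noindent Katok's Basic Lemma~\cite{K} implies that every measure
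preserving bijection is a limit in measure of Hamiltonian
diffeomorphisms. In this form it was stated and used by Ostrover and
Wagner~\cite{OW}. We need a local version with a bound on the
Hamiltonian. For a measurable set $U$, let $\Aut(U)$ be the subgroup of
$\Aut(M)$ acting as the identity outside $U$.

\begin{lemma}[Cheap Approximation]\label{katok}
Let $U\subset M$ be open and connected, let $\sigma\in\Aut(U)$, and let
$\delta>0$. There is a $\delta$-cheap flow $g_t$, whose Hamiltonian has
compact support in $U$, such that $\rho(g_1,\sigma)<\delta$.
\end{lemma}

\noindent We would like to apply this lemma repeatedly, with smaller and
smaller corrections. It is not enough for this to know that a conjugate
of $T$ is uniformly close to the current homeomorphism. For example, a
short non-zero translation of a torus is not a limit in measure of
Hamiltonian diffeomorphisms which stay uniformly close to the identity,
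since the latter have zero mean displacement. We will therefore require
the two maps to agree exactly on a finite collection of connected sets.

\noindent A \emph{decomposition} of $M$ is a finite family $\A$ of
disjoint non-empty connected open sets, called cells, whose union has
full measure. For $f\in\Homeo(M,\mu)$ put
$$\mesh(f,\A)=\max_{A\in\A}\max\{\diam A,\diam f(A)\}.$$

\begin{definition}
A \emph{matching} is a quadruple $\m=(f,T,\A,D)$, where
$f\in\Homeo(M,\mu)$, $T\in\Aut(M)$ is aperiodic, $\A$ is a decomposition
and $D\in\A$, such that
\begin{enumerate}
\item $T(A)=f(A)$ for every $A\in\A$;
\item $D$ is the interior of a smoothly embedded closed ball, and
finitely many $T$-iterates of $D$ cover $M$.
\end{enumerate}
We call $D$ the \emph{hub}, and set $\mesh(\m)=\mesh(f,\A)$ and
$$\hub(\m)=\max\{\diam D,\ \diam f(D),\ \mu(D)\}.$$
\end{definition}

\noindent All our theorems follow from the next statement.

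\begin{proposition}\label{limit}
Let $\m=(f,T,\A,D)$ be a matching and let $\eps>0$. There are a
hameomorphism $\psi$ of energy less than $\eps$ and $\Sigma\in\Aut(M)$
such that $\psi f=\Sigma T\Sigma^{-1}$, and
$$\bar d(\psi f,f)<\mesh(\m)+\hub(\m)+\eps,\qquad
\rho(\Sigma,\id)<\hub(\m)+\eps.$$
\end{proposition}

\noindent The proposition is proved by iterating

\begin{claim}[Refinement]\label{refinement}
Let $\m=(f,T,\A,D)$ be a matching and let $0<\delta<1$. There are a
$\delta$-cheap flow $g_t$, an element $S\in\Aut(M)$ and a matching
$\m'=(g_1f,STS^{-1},\A',D')$ such that
\begin{enumerate}
\item[(i)] $\bar d(g_tf,f)\leq\mesh(\m)+\delta$ for all $t$;
\item[(ii)] $\mesh(\m')\leq\hub(\m)+\delta$ and $\hub(\m')\leq\delta$;
\item[(iii)] $\mu\{x\notin D\,;\ d(Sx,x)>\delta\}\leq\delta$.
\end{enumerate}
\end{claim}

\noindent Lemma~\ref{katok}, applied in each set $f(A)$, gives a
homeomorphism $F$ which is close to $T$ in measure. The new cells must be
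small for $F$, so they can only be chosen after $F$, and $F$ need not be
close to $T$ on their scale. The hub resolves this difficulty. An orbit
of $T$ is a sequence of excursions from $D$ of bounded length. We replace
each of them by a true excursion of $F$. The resulting sequence jumps
only inside $D$, and $D$ remains a single cell of the new decomposition.
Thus the jumps are invisible, however fine the other cells are.

\noindent This procedure attaches a cell to each point. A
\emph{labeling} is a measurable map $\ell:M\to\A$. For $A,A'\in\A$ write
$$p_\ell(A,A')=\mu\{x\,;\ \ell(x)=A,\ \ell(Tx)=A'\},\qquad
p_F(A,A')=\mu(A\cap F^{-1}A').$$
Our labeling will satisfy $(1-\eta)p_\ell\leq p_F$ entry by entry, for a
small $\eta$. The next claim converts this inequality into an exact
matching.

\begin{claim}\label{exact}
Let $F\in\Homeo(M,\mu)$, let $T\in\Aut(M)$ be aperiodic, and let $\A$ be
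a decomposition with at least two cells. Let $\ell$ be a labeling with
$(1-\eta)p_\ell\leq p_F$, where $0<\eta\leq1$. For every $\delta>0$ there
are a $\delta$-cheap flow $g_t$, an element $S\in\Aut(M)$ and a matching
$\m'=(g_1F,STS^{-1},\A',D')$ such that $\bar d(g_tF,F)<\delta$ for all
$t$, and
$$\mesh(\m')\leq\mesh(F,\A)+2\delta,\quad \hub(\m')<\delta,\quad
\mu\{x\,;\ Sx\notin\ell(x)\}\leq6\eta.$$
\end{claim}

\noindent Two lemmas stand behind this claim. Call a probability vector
$q$ on $\A\times\A$ \emph{stationary} if its two marginals coincide. Both
$p_\ell$ and $p_F$ are stationary. The \emph{graph} of $q$ is the
directed graph on $\A$ whose edges are the pairs with $q(A,A')>0$. We
call $q$ \emph{primitive} if, for some $L$, there is a path of length
exactly $L$ from any vertex to any vertex.

\begin{lemma}\label{primitive}
For every $F\in\Homeo(M,\mu)$, every decomposition $\A$ and every
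$\delta>0$ there is a $\delta$-cheap flow $g_t$ such that
$\bar d(g_tF,F)<\delta$ for all $t$ and $p_{g_1F}$ is primitive.
\end{lemma}

\begin{lemma}[Recoding]\label{recoding}
Let $q$ be stationary and primitive, and let $(A_{-1},A_0,A_1)$ be a path
in its graph. Let $T$ be aperiodic, let $\ell$ be a labeling with
$(1-\eta)p_\ell\leq q$, where $0<\eta\leq1$, and let $\beta>0$. There are
a labeling $\ell'$ and a measurable set $Y$ such that
\begin{enumerate}
\item[(i)] $p_{\ell'}=q$ and $\mu\{\ell'\neq\ell\}\leq3\eta$;
\item[(ii)] $\mu(Y)<\beta$, and finitely many $T$-iterates of $Y$ cover
$M$;
\item[(iii)] $\ell'(T^jy)=A_j$ for $y\in Y$ and $j=-1,0,1$.
\end{enumerate}
\end{lemma}

\noindent Codings with prescribed marginals were constructed by
Kieffer~\cite{Ki} and by Alpern and Prasad~\cite{AP1}. We need in
addition that $\ell'$ stay close to $\ell$, and we give a direct proof.
Its main point is that the labelings built over one fixed tower have a
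convex set of statistics, so that approximate solutions can be averaged
into an exact one.

\noindent We will use two standard facts (see~\cite{AP2}). First, any two
sets of equal measure are related by a measure preserving bijection.
Second, for an aperiodic $T$ and every $N$ there is a set $Y$ whose
iterates cover $M$ and whose first return times lie in $[N,2N]$. Such a
set has $0<\mu(Y)\leq1/N$, and we call it an \emph{$N$-marker}.

\section{Proof of Proposition~\ref{limit}}

\noindent We prove the two claims, and then pass to the limit.

\begin{proof}[{\bf Proof of Claim~\ref{exact}:}]
Take $g_t$ from Lemma~\ref{primitive}, and put $F'=g_1F$ and $q=p_{F'}$.
Let $\eta'=\min\{1,2\eta\}$. If $\eta'<1$, then
$(1-\eta')p_\ell<p_F$ wherever $p_\ell>0$. Also $q$ tends to $p_F$ as
$g_1$ tends to the identity. Hence, taking the flow small enough, we have
$(1-\eta')p_\ell\leq q$ in all cases.

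\noindent Since $q$ is primitive and there are at least two cells, its
graph has an edge $(A_0,A_1)$ with $A_0\neq A_1$. The sets $F'(A)$ cover
almost all of $M$, so for some cell $A_{-1}$ the open set
$$O=F'(A_{-1})\cap A_0\cap F'^{-1}(A_1)$$
is non-empty. In particular $(A_{-1},A_0,A_1)$ is a path in the graph.
Choose $0<\beta<\delta$ so small that every number in $(0,\beta)$ is the
measure of a round coordinate ball $D'$ with $\overline{D'}\subset O$,
$\diam D'<\delta$ and $\diam F'(D')<\delta$. Apply Lemma~\ref{recoding}
with $\eta'$ and $\beta$ to get $\ell'$ and $Y$, and take such a ball
with $\mu(D')=\mu(Y)$.

\noindent Consider the sets
$$X(A,A')=\{x\,;\ \ell'(T^{-1}x)=A,\ \ell'(x)=A'\}.$$
They partition $M$, and so do the sets $F'(A)\cap A'$. Corresponding
members of the two partitions have the same measure $q(A,A')$. Moreover,
\begin{align*}
Y&\subset X(A_{-1},A_0), & D'&\subset F'(A_{-1})\cap A_0,\\
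TY&\subset X(A_0,A_1), & F'(D')&\subset F'(A_0)\cap A_1,
\end{align*}
and the pairs $(A_{-1},A_0)$ and $(A_0,A_1)$ are different. So there is
$S\in\Aut(M)$ which maps every $X(A,A')$ onto $F'(A)\cap A'$, maps $Y$
onto $D'$, and maps $TY$ onto $F'(D')$.

\noindent Put $T'=STS^{-1}$. Taking unions over one index, we get
$S\{\ell'=A\}=A$ and $S\{\ell'\circ T^{-1}=A\}=F'(A)$. Therefore
$$T'(A)=ST\{\ell'=A\}=F'(A)\quad(A\in\A),\qquad T'(D')=S(TY)=F'(D').$$
Let $\A'$ be obtained from $\A$ by splitting $A_0$ into $D'$ and
$A_0\setminus\overline{D'}$. The latter set is connected because
$\dim M\geq2$. Finitely many $T'$-iterates of $D'=S(Y)$ cover $M$, so
$(F',T',\A',D')$ is a matching. The bounds on its mesh and its hub hold
by construction. Finally, $Sx\in\ell'(x)$ for almost every $x$, and
$\ell'=\ell$ outside a set of measure at most $3\eta'\leq6\eta$.
\end{proof}

\begin{proof}[{\bf Proof of Claim~\ref{refinement}:}]
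Set $\eta=\delta/7$. The first return time of $T$ to $D$ is bounded, say
by $N$. Let $D_r\subset D$ be the set where it equals $r$, and discard
those $r$ for which $D_r$ is null. The sets $T^kD_r$, $0\leq k<r$,
partition $M$.

\noindent The map $Tf^{-1}$ preserves each of the connected open sets
$f(A)$, $A\in\A$. Apply Lemma~\ref{katok} in each of them, and add up the
Hamiltonians, which have disjoint supports. We obtain an $\eta$-cheap
flow $u_t$ such that $F=u_1f$ is as close to $T$ in measure as we wish.
The flow preserves every $f(A)$ and fixes the points outside their union.
Hence $u_t$ moves points by at most $\max_A\diam f(A)$, and $f^{-1}u_t^{-1}$
differs from $f^{-1}$ by at most $\max_A\diam A$. This gives
\begin{equation}\label{first-flow}
\bar d(u_tf,f)\leq\mesh(\m),\qquad F(D)=f(D).
\end{equation}

\noindent Let $G_r$ be the set of $x\in D_r$ such that, for all
$0\leq k\leq N$,
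$$d(F^kx,T^kx)<\eta\qquad\mbox{and}\qquad
\bigl(F^kx\in D\iff T^kx\in D\bigr).$$
As $F\to T$ in measure, we have $F^k\to T^k$ in measure and
$\mu(F^{-k}D\,\triangle\,T^{-k}D)\to0$. We may therefore fix $F$ so that
\begin{equation}\label{good}
\mu(G_r)\geq(1-\eta)\mu(D_r)\qquad\mbox{for all }r.
\end{equation}
On $G_r$ the first return time of $F$ to $D$ equals $r$. Consequently the
sets $F^kG_r$, $0\leq k<r$, are pairwise disjoint, and those with $k>0$
do not meet $D$.

\noindent Choose a measurable map $\pi:D\to D$ as follows. On $G_r$ it is
the identity. If $D_r\setminus G_r$ is not null, then $\pi$ maps it to
$G_r$, sending normalized measure to normalized measure.
By~(\ref{good}), $\pi_*(\mu|_{D_r})\leq(1-\eta)^{-1}\mu|_{G_r}$. Define
$\Phi:M\to M$ by
$$\Phi(T^kx)=F^k(\pi x),\qquad x\in D_r,\quad 0\leq k<r.$$
The disjointness of the sets $F^kG_r$ yields
\begin{equation}\label{domination}
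\Phi_*\mu\leq(1-\eta)^{-1}\mu.
\end{equation}
We also have $\Phi^{-1}(D)=D$. Furthermore, $d(\Phi x,x)<\eta$ on the
union of the sets $T^kG_r$, $0\leq k<r$, which has measure at least
$1-\eta$.

\noindent Now triangulate the compact manifold with boundary
$M\setminus D$ so finely that all simplices and their $F$-images have
diameter less than $\eta$. Let ${\cal B}$ be the decomposition consisting
of $D$ and the open top-dimensional simplices. By~(\ref{first-flow}),
$\mesh(F,{\cal B})\leq\hub(\m)+\eta$. Let $\ell(x)$ be the cell of
${\cal B}$ containing $\Phi x$, which is defined almost everywhere
by~(\ref{domination}).

\noindent If $Tx\notin D$, then $\Phi(Tx)=F(\Phi x)$. If $Tx\in D$, then
both $\Phi(Tx)$ and $F(\Phi x)$ lie in the single cell $D$. In either
case $\ell(Tx)$ is the cell containing $F(\Phi x)$. Thus, for
$A,A'\in{\cal B}$,
$$p_\ell(A,A')=(\Phi_*\mu)(A\cap F^{-1}A')\leq(1-\eta)^{-1}p_F(A,A').$$

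\noindent Apply Claim~\ref{exact} to $F$, $T$, ${\cal B}$ and $\ell$,
with both of its parameters equal to $\eta$. It provides a second flow,
an element $S$ and a matching $\m'$. Let $g_t$ be the concatenation of
$u_t$ with the second flow. It is $2\eta$-cheap, and (i) follows
from~(\ref{first-flow}). We have $\mesh(\m')\leq\hub(\m)+3\eta$ and
$\hub(\m')<\eta$, which gives (ii). Outside a set of measure
$7\eta=\delta$, both $d(\Phi x,x)<\eta$ and $Sx\in\ell(x)$ hold. If in
addition $x\notin D$, then $\ell(x)$ is a simplex containing $Sx$ and
$\Phi x$, so $d(Sx,x)<2\eta$. This proves (iii).
\end{proof}

\begin{proof}[{\bf Proof of Proposition~\ref{limit}:}]
We may assume that $\eps<1$. Put $\eps_k=4^{-k}\eps/100$ for $k\geq0$. We
construct matchings $\m_k=(f_k,T_k,\A_k,D_k)$ and elements
$\Sigma_k\in\Aut(M)$ with $T_k=\Sigma_kT\Sigma_k^{-1}$, starting from
$\m_0=\m$ and $\Sigma_0=\id$.

\noindent Suppose that $\m_k$ and $\Sigma_k$ are given. By Lusin's
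theorem there are a compact set $K_k$ with $\mu(K_k)>1-\eps_k$ and a
number $0<\delta_k\leq\eps_k$ such that
\begin{equation}\label{lusin}
x,y\in K_k,\ \ d(x,y)\leq\delta_k\quad\Longrightarrow\quad
d(\Sigma_k^{-1}x,\Sigma_k^{-1}y)\leq\eps_k.
\end{equation}
Claim~\ref{refinement}, applied to $\m_k$ and $\delta_k$, gives a flow
$g^k_t$, an element $S_k$ and the next matching $\m_{k+1}$. Set
$\Sigma_{k+1}=S_k\Sigma_k$. By part (ii) of that claim,
$$\sum_{k\geq0}\mesh(\m_k)\leq\mesh(\m)+\hub(\m)+2\sum_{k\geq0}\eps_k,
\qquad \sum_{k\geq0}\mu(D_k)\leq\hub(\m)+\sum_{k\geq0}\eps_k.$$
By part (i), the sequence $f_k$ is Cauchy in $\bar d$. Its limit
$f_\infty$ satisfies $\bar d(f_\infty,f)<\mesh(\m)+\hub(\m)+\eps$.

\noindent Next we check that $\psi=f_\infty f^{-1}$ is a hameomorphism.
Run the flow $g^k_t$ on the time interval $[1-2^{-k},1-2^{-k-1}]$. The
rescaled Hamiltonian has norm less than $2^{k+1}\eps_k$, which is at most
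$\eps/50$ and tends to zero. Let $G_j$ be the sum of the first $j$
rescaled Hamiltonians. These smooth functions converge uniformly to a
function $G$ with $\|G\|_\infty<\eps$. If $\psi^j_t$ is the flow of
$G_j$, then part (i) gives
$$\bar d(\psi^{j+1}_tf,\psi^j_tf)\leq\mesh(\m_j)+\eps_j
\qquad\mbox{for all }t.$$
So the paths $\psi^j_tf$ converge uniformly in $\bar d$. Since $f$ is
uniformly continuous, so do the paths $\psi^j_t$, and their limit ends at
$\psi$.

\noindent It remains to pass to the limit in the conjugacies. Right
invariance of $\rho$ and part (iii) give
$$\rho(\Sigma_{k+1},\Sigma_k)=\rho(S_k,\id)\leq\mu(D_k)+2\eps_k.$$
Outside a set of measure $\mu(D_k)+3\eps_k$, the points $x$ and $S_kx$
belong to $K_k$ and are at distance at most $\delta_k$.
By~(\ref{lusin}),
$$\rho(\Sigma_{k+1}^{-1},\Sigma_k^{-1})
=\rho(\Sigma_k^{-1},\Sigma_k^{-1}S_k)\leq\mu(D_k)+4\eps_k.$$
Both bounds are summable. Hence $\Sigma_k$ converges to some
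$\Sigma\in\Aut(M)$ with $\rho(\Sigma,\id)<\hub(\m)+\eps$, and
$T_k\to\Sigma T\Sigma^{-1}$. On the other hand, for almost every $x$ in a
cell $A\in\A_k$, both $T_kx$ and $f_kx$ lie in $f_k(A)$. So
$\rho(T_k,f_k)\leq\mesh(\m_k)\to0$, and we conclude that
$\psi f=f_\infty=\Sigma T\Sigma^{-1}$.
\end{proof}

\section{Proofs of the Theorems}

\noindent In view of Proposition~\ref{limit}, we only need to find a
suitable first matching. In both proofs below we put
$\delta=\eps/10$.

\begin{proof}[{\bf Proof of Theorems~\ref{realization}
and~\ref{density}:}]
A fine triangulation of $M$ gives a decomposition $\A$, with at least two
cells, such that $\mesh(f,\A)<\delta$. When $\eta=1$, every labeling
satisfies the hypothesis of Claim~\ref{exact}. The claim yields a
$\delta$-cheap flow $g_t$ with $\bar d(g_1f,f)<\delta$, and a matching
$\m=(g_1f,T',\A',D')$ in which $T'$ is isomorphic to $T$,
$\mesh(\m)<3\delta$ and $\hub(\m)<\delta$. By Proposition~\ref{limit}
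there is a hameomorphism $\psi'$ of energy less than $\delta$ such that
$\psi'g_1f$ is isomorphic to $T$ and $\bar d(\psi'g_1f,g_1f)<5\delta$.
Concatenating the paths shows that $\psi=\psi'g_1$ is a hameomorphism of
energy less than $2\delta$. It satisfies $\bar d(\psi f,f)<6\delta$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{small-conjugacy}:}]
Let $f\neq\id$ be the time-one map of a $\delta$-cheap flow, and let $z$
be a point moved by $f$. Take an $N$-marker $Y$ for $T$, and a round
coordinate ball $D$ centered at $z$ with $\mu(D)=\mu(Y)$. For large $N$
the sets $D$ and $f(D)$ are disjoint, and their diameters and measures
are less than $\delta$. The sets $Y$ and $TY$ are disjoint as well. So
there is $S\in\Aut(M)$ with $S(Y)=D$ and $S(TY)=f(D)$, which is the
identity outside $Y\cup TY\cup D\cup f(D)$. In particular
$\rho(S,\id)<4\delta$.

\noindent The map $STS^{-1}$ sends $D$ onto $f(D)$, and hence sends the
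complement of $D$ onto the complement of $f(D)$. Thus
$(f,STS^{-1},\{D,M\setminus\overline D\},D)$ is a matching with hub size
less than $\delta$. Proposition~\ref{limit} gives a hameomorphism $\psi$
of energy less than $\delta$, and $\Sigma'$ with
$\rho(\Sigma',\id)<2\delta$, such that
$\psi f=(\Sigma'S)T(\Sigma'S)^{-1}$. The hameomorphism $\psi f$ has
energy less than $2\delta$, and $\Sigma=\Sigma'S$ satisfies
$\rho(\Sigma,\id)<6\delta$.
\end{proof}

\begin{proof}[{\bf Proof of Corollary~\ref{generic}:}]
The inclusion of $\Hbar(M,\omega)$ into $\Aut(M)$ is continuous, so the
preimage of ${\cal P}$ is a $G_\delta$ set. The weakly mixing
transformations form a dense $G_\delta$ set in $\Aut(M)$~\cite{H}, and
they are aperiodic. By Baire's theorem, ${\cal P}$ contains an aperiodic
$T$. By Theorem~\ref{density}, the elements isomorphic to $T$ are dense
in $\Hbar(M,\omega)$, and all of them belong to ${\cal P}$.
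\end{proof}

\section{Lemmas}

\noindent It remains to establish Lemmas~\ref{katok}, \ref{primitive}
and~\ref{recoding}. Apart from the bound on the Hamiltonian, the first is
Katok's result~\cite{K}. We prove it in full, in the form that we use.

\begin{proof}[{\bf Proof of Lemma~\ref{katok}:}]
Let $\Gamma$ be the set of $\sigma\in\Aut(U)$ for which the conclusion
holds for every $\delta$. It is closed, and it is a subgroup because
flows can be concatenated and reversed. We show that $\Gamma=\Aut(U)$.

\noindent First, $\Gamma$ contains the time-one map $\varphi^1_K$ of
every autonomous $K\in C_c^\infty(U)$. Indeed, cut an interval containing
the range of $K$ into pieces of length less than $\delta/10$, at finitely
many points $c$ with $\mu\{K=c\}=0$. Let $s$ be a smooth sawtooth
function with $s(0)=0$ and $|s|<\delta/4$ on this interval, such that
$s'=1$ outside small neighborhoods of the cut points. Then $s\circ K$ has
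compact support in $U$, and its flow is $\delta$-cheap after a
reparametrization of time. Its time-one map is
$x\mapsto\varphi_K^{s'(K(x))}(x)$. This agrees with $\varphi^1_K$ outside
a set whose measure tends to zero as the neighborhoods shrink.

\noindent Next, let $V\subset U$ be an open cube in a Darboux chart,
divided by a grid into equal subcubes. The union of two subcubes with a
common facet is a product $R\times W$. Here $R$ is a rectangle in one of
the symplectic coordinate planes, which we center at the origin, and $W$
is a cube in the other coordinates. Choose a smooth, convex, centrally
symmetric curve inside $R$ which encloses most of its area. Let $k$ be
the function on the plane which is homogeneous of degree two and equals
$1$ on this curve. All non-zero orbits of $k$ have the same period
$2\tau$, and the time-$\tau$ map is $z\mapsto-z$. Take a smooth function
$a$ which is constant near $0$, vanishes near $[1,\infty)$, and has
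derivative $\tau$ on most of $[0,1]$. Take also a cut-off function $\chi$
on $W$ which equals $1$ on most of $W$. The Hamiltonian $a(k(z))\chi(w)$
is supported in $R\times W$, and its time-one map equals
$(z,w)\mapsto(-z,w)$ on most of that set. In the limit we find in
$\Gamma$ an involution which exchanges the two subcubes and fixes
everything else. Products of such involutions induce all permutations of
the subcubes.

\noindent Let $\sigma\in\Aut(V)$, and fix a grid with subcubes $C$. Using
a much finer grid, approximate the partition $\{\sigma^{-1}C\}$ by a
partition $\{C^*\}$ into unions of fine subcubes with
$\mu(C^*)=\mu(C)$. Some element of $\Gamma$ maps every $C^*$ onto $C$.
Outside a set of small measure, it differs from $\sigma$ by at most the
largest diameter of a subcube $C$. Hence $\Aut(V)\subset\Gamma$.

\noindent Now suppose that $\Aut(X)$ and $\Aut(X')$ lie in $\Gamma$, and
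that $\mu(X\cap X')>0$. We claim that $\Aut(X\cup X')\subset\Gamma$. Put
$Z=X'\setminus X$. An involution exchanging a subset of $X$ with a subset
of $Z$ is a finite product of involutions of the same kind, whose two
sets have measure at most $\mu(X\cap X')$. Each factor is conjugate, by
an element of $\Aut(X)$, to an element of $\Aut(X')$. So the involution
belongs to $\Gamma$. Given $\sigma\in\Aut(X\cup X')$, let $\iota$ be such
an involution exchanging $\sigma(Z)\setminus Z$ with
$Z\setminus\sigma(Z)$. Then $\iota\sigma$ preserves both $X$ and $Z$, and
therefore belongs to $\Gamma$. The claim follows.

\noindent Since $U$ is connected, it is the union of an increasing
sequence of sets $X_j$, each obtained from the previous one by adding an
overlapping Darboux cube. We have shown that $\Aut(X_j)\subset\Gamma$.
Any $\sigma\in\Aut(U)$ is the limit in measure of its first return maps
to the sets $X_j$, extended by the identity. This completes the proof.
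\end{proof}

\begin{proof}[{\bf Proof of Lemma~\ref{primitive}:}]
Call a union of cells a \emph{block} if its measure lies strictly between
$0$ and $1$. Suppose that
\begin{equation}\label{blocks}
F(P)\neq Q\qquad\mbox{for all blocks }P,Q.
\end{equation}
For a union of cells $P$, let $P^+$ be the union of the cells which meet
$F(P)$ in positive measure. Then $F(P)\subset P^+$, so
by~(\ref{blocks}) we have $\mu(P^+)>\mu(P)$ for every block $P$. Also
$M^+=M$. Starting from any one cell, the operation $P\mapsto P^+$
therefore reaches $M$ within $2^{|\A|}$ steps and stays there. This says
that $p_F$ is primitive.

\noindent To arrange~(\ref{blocks}), we treat the finitely many pairs
$(P,Q)$ in turn. Each inequality, once achieved, survives sufficiently
small uniform perturbations of $F$. Suppose that $F(P)=Q$. If all
autonomous Hamiltonian flows preserved $Q$, then the indicator function
of $Q$ would be annihilated, as a distribution, by all Hamiltonian vector
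fields. It would then be constant, since $M$ is connected. So for some
$K$ the closed subgroup $\{t\,;\ \varphi^t_K(Q)=Q\}$ of the real line is
proper, and hence discrete. Replacing $F$ by $\varphi^t_KF$ with a small
$t>0$ achieves the inequality for this pair. The number of pairs is
fixed, and the times can be taken as small as we like. Thus the
concatenated flow satisfies the required bounds.
\end{proof}

\begin{proof}[{\bf Proof of Lemma~\ref{recoding}:}]
Let $E$ be the set of edges of the graph of $q$, and let $L$ be as in the
definition of primitivity. Let $\Delta$ be the set of stationary
probability vectors supported in $E$. Let ${\cal V}$ be the linear space
of real vectors supported in $E$ which have equal marginals and total sum
zero, with the Euclidean norm. Put
$$\theta=\min\{1,2\eta\},\qquad
q_1=\theta^{-1}\bigl(q-(1-\theta)p_\ell\bigr).$$
If $\theta=1$, then $q_1=q$. Otherwise $p_\ell$ is supported in $E$, and
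the hypothesis gives $q_1\geq q/2$. In both cases $q_1\in\Delta$ and
$q_1$ is strictly positive on $E$. So there is $c>0$ such that
\begin{equation}\label{interior}
q_1+cv\in\Delta\qquad\mbox{for every unit vector }v\in{\cal V}.
\end{equation}

\noindent Let $Y$ be an $N$-marker, where $N>2L+2$ and $1/N<\beta$. Then
(ii) holds. Up to a null set, $M$ is the disjoint union of the columns
$y,Ty,\ldots,T^{r-1}y$, where $y\in Y$ and $r$ is its return time. A
labeling assigns a word of length $r$ to each column. Call a labeling
$\ell'$ \emph{admissible} if each of its words is a path in the graph
which begins with $A_0,A_1$ and ends with $A_{-1}$. An admissible
labeling satisfies (iii), and $p_{\ell'}\in\Delta$ because
$(A_{-1},A_0)$ is an edge. Set
$${\cal K}=\bigl\{p_{\ell'}\,;\ \ell'\mbox{ is admissible and }
\mu\{\ell'\neq\ell\}\leq3\eta\bigr\}.$$
We have to show that $q\in{\cal K}$ when $N$ is large.

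\noindent The set ${\cal K}$ is convex. To see this, let $\ell'$ and
$\ell''$ be admissible and let $t\in[0,1]$. Split $Y$ into finitely many
parts according to the return time and the words of $\ell$, $\ell'$ and
$\ell''$. Use $\ell'$ over a fraction $t$ of each part, and $\ell''$ over
the rest. The result is admissible. Its pair distribution, and the
measure of the set where it differs from $\ell$, are the corresponding
convex combinations.

\noindent We claim that, for large $N$ and all $q'\in\Delta$,
\begin{equation}\label{approx}
{\rm dist}\bigl((1-\theta)p_\ell+\theta q',\ {\cal K}\bigr)
\leq(4L+4)/N.
\end{equation}
Split $Y$ according to the return time and the word of $\ell$. Over a
fraction $1-\theta$ of each part, keep the word of $\ell$. Subdivide the
remaining fraction, and assign to it words distributed as those of the
stationary Markov chain with pair distribution $q'$. All the words
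obtained are paths in the graph. In each word, whose positions are
$0,\ldots,r-1$, overwrite positions $0,\ldots,L$ and $r-L,\ldots,r-1$ so
that it becomes a path beginning with $A_0,A_1$ and ending with $A_{-1}$.
This is possible by the choice of $L$. We obtain an admissible labeling
$\ell'$ with
$$\mu\{\ell'\neq\ell\}\leq\theta+(2L+1)/N,$$
which is at most $3\eta$ for large $N$. Each column contributes $r$ pairs
to $p_{\ell'}$, counting the pair which leads into the next column. At
most $2L+2$ of them involve an overwritten position. The others
contribute to $p_{\ell'}$ exactly what the same positions contribute to
$(1-\theta)p_\ell+\theta q'$. Since $\mu(Y)\leq1/N$, this
proves~(\ref{approx}). In particular, ${\cal K}$ is non-empty.

\noindent Suppose that $q\notin{\cal K}$. As ${\cal K}$ is a non-empty
convex subset of $q+{\cal V}$, there is a unit vector $v\in{\cal V}$ with
$\langle v,p-q\rangle\leq0$ for all $p\in{\cal K}$. Then the point
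$$q+\theta cv=(1-\theta)p_\ell+\theta(q_1+cv)$$
lies at distance at least $\theta c$ from ${\cal K}$. For
$N>(4L+4)/(\theta c)$ this contradicts~(\ref{interior})
and~(\ref{approx}).
\end{proof}

\section{Further Information Concerning our Realizations}

\noindent The Hamiltonian constructed in Section 3 is smooth for $t<1$
and tends to zero uniformly as $t\to1$. Thus smoothness is lost only at
the final instant. Some loss is unavoidable. Lipschitz maps of compact
manifolds have finite entropy, whereas our theorems apply to
transformations of infinite entropy.

\noindent The assumption of aperiodicity in Theorem~\ref{density} cannot
be weakened.

\begin{proposition}
Let $T\in\Aut(M)$. The elements of $\Hbar(M,\omega)$ isomorphic to $T$
are dense in $\Hbar(M,\omega)$ if and only if $T$ is aperiodic.
\end{proposition}

\begin{proof}[{\bf Proof:}]
One direction follows from Theorem~\ref{density}. For the other, suppose
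that the fixed set of $T^k$ has measure $c>0$ for some $k\geq1$. Let
$f_j\to f$ in $\bar d$, with every $f_j$ isomorphic to $T$. The set of
points fixed by infinitely many of the maps $f_j^k$ has measure at least
$c$, and these points are fixed by $f^k$. So $f$ is not aperiodic. By
Theorem~\ref{realization}, $\Hbar(M,\omega)$ contains aperiodic elements,
and they cannot be approximated in this way.
\end{proof}

\noindent Finally, Theorem~\ref{density} limits the ergodic information
that a stable invariant can carry. Say that hameomorphisms $f_j$ converge
to $f$ \emph{strongly} if $\bar d(f_j,f)\to0$ and the energy of
$f_jf^{-1}$ tends to zero.

\begin{proposition}
Let $I$ be a function on the group of hameomorphisms, with values in
$[-\infty,\infty]$, which takes equal values on isomorphic elements. If
$I$ is lower semicontinuous, or upper semicontinuous, with respect to
strong convergence, then it is constant on the aperiodic hameomorphisms.
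\end{proposition}

\begin{proof}[{\bf Proof:}]
Changing the sign if necessary, assume that $I$ is lower semicontinuous.
Let $f$ and $f'$ be aperiodic hameomorphisms. By Theorem~\ref{density},
$f$ is a strong limit of hameomorphisms isomorphic to $f'$. Hence
$I(f)\leq I(f')$, and the reverse inequality follows by symmetry.
\end{proof}

\end{document}
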